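\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp matrix Li-Yau-Hamilton estimates]{Sharp Matrix Li-Yau-Hamilton Estimates under Ricci Flow without Nonnegative Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound $\n^2\log u$ from below for every positive solution $u$ of the heat equation along a complete Ricci flow with sectional curvature at least $-K$ and Ricci curvature bounded above. The bound depends on $u$ only through $u_t/u$ at the same point, and it is asymptotically attained on hyperbolic manifolds. For $K=0$ it reduces to the estimates of Li-Zhang and Lu-Wu-Zhang. We also prove a local version and a version for static metrics, and we find the optimal coefficient of $1/t$ on closed Ricci flows.
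\end{abstract}

\maketitle

\section{Introduction}

\subsection{Matrix Estimates under Ricci Flow}
The differential Harnack inequality of Li and Yau \cite{LY86} states that $\Delta\log u+\frac{n}{2t}\ge0$ for positive solutions of the heat equation on a complete $n$-manifold with nonnegative Ricci curvature. Hamilton \cite{Ham93} showed that it is the trace of the matrix inequality $\n^2\log u+\frac1{2t}g\ge0$ when the sectional curvature is nonnegative and the Ricci tensor is parallel.

The second condition becomes unnecessary if the metric moves by the Ricci flow $\p_tg=-2\Ric$. For positive solutions of
\begin{equation}\label{heat}
u_t=\Delta_{g(t)}u
\end{equation}
on a complete Ricci flow with $\sec\ge0$ and $\Ric\le\kappa g$, Li and Zhang \cite[Theorem 1.1]{LZ23} proved
\begin{equation}\label{LZ}
\n^2\log u+\frac{\kappa}{1-e^{-2\kappa t}}\,g\ge0.
\end{equation}
Lu, Wu and Zhang \cite{LWZ25} later treated closed flows with $\sec\ge0$ and $|\Ric|\le b/t$, and obtained
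\begin{equation}\label{LWZ}
\n^2\log u+\frac{1+2b}{2t}\,g\ge0.
\end{equation}
K\"ahler analogues of \eqref{LZ} are in \cite{LLR23}. When the curvature has a negative part, the lower bounds for $\n^2\log u$ in \cite{Ham93,LZ23,QZ24} require a closed manifold, and they involve an upper bound for $u$ or global quantities such as the diameter. On hyperbolic space no lower bound depending only on $t$ can hold.

Our main theorem removes the sign condition from \eqref{LZ} and \eqref{LWZ} without introducing any global quantity. Throughout, manifolds are connected and $n\ge2$. We write $x_+=\max\{x,0\}$, and $C_n$ denotes positive constants depending only on $n$. Given constants $K,\kappa,b\ge0$, define for $t>0$ and $m\ge0$
\begin{equation}\label{Psi}
a=\kappa+3nK,\qquad \mu=\sqrt{\frac{a^2}4+Km},\qquad
\Psi(t,m)=(1+2b)\Big(\frac a2+\mu\coth(2\mu t)\Big).
\end{equation}
When $\mu=0$, we read $\mu\coth(2\mu t)$ as $\frac1{2t}$.

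\begin{theorem}\label{main}
Let $(M^n,g(t))$, $t\in(0,T]$, be a complete Ricci flow with
\begin{equation}\label{curv}
\sec\ge-K,\qquad \Ric\le\Big(\kappa+\frac bt\Big)g.
\end{equation}
Then every positive solution $u$ of \eqref{heat} satisfies
\begin{equation}\label{mainest}
\n^2\log u+\Psi\big(t,(u_t/u)_+\big)\,g\ge0\qquad\text{on }M\times(0,T].
\end{equation}
\end{theorem}

\begin{remark}
If $K=b=0$, then $\Psi=\frac\kappa2(1+\coth\kappa t)$, and \eqref{mainest} is exactly \eqref{LZ}. If $K=\kappa=0$, then \eqref{mainest} is \eqref{LWZ}, now also for noncompact $M$. For $b=0$ and any $K$, a simpler consequence is
\[
\n^2\log u+\Big(\frac1{2t}+\kappa+3nK+\sqrt{K(u_t/u)_+}\Big)g\ge0.
\]
In particular, the theorem applies to every positive solution on every complete Ricci flow of bounded curvature.
\end{remark}

\begin{remark}
The form of \eqref{mainest} is dictated by examples, which are given in Section \ref{sec:sharp}. For the heat kernel of a hyperbolic manifold, the smallest eigenvalue of $\n^2\log u$ is asymptotic to $-\Psi$ as $t\to0$ away from the cut locus. In this limit \eqref{mainest} becomes the Hessian comparison inequality $\n^2(\rho^2/2)\le\sqrt K\rho\coth(\sqrt K\rho)\,g$ for the distance function $\rho$. Moreover, $u_t/u$ cannot be replaced by a function of $|\n\log u|$. For $n\ge3$ the upper Ricci bound cannot be dropped, even if $\sec>0$. We do not claim that the lower order constant $3n$ is optimal.
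\end{remark}

Theorem \ref{main} follows from a local estimate, which needs no completeness and no information outside a ball.

\begin{theorem}\label{local}
Let $(M^n,g(t))$, $t\in[0,T]$, be a Ricci flow, and let $x_0\in M$ and $r>0$. Suppose that
\[
Q=\{(x,t)\in M\times[0,T]:d_{g(t)}(x,x_0)\le r\}
\]
is compact, and that \eqref{curv} holds on $Q\cap\{t>0\}$ with $K>0$. If $u$ is a smooth positive solution of \eqref{heat} on $Q$, then
\[
\n^2\log u+\Big(1+\frac{C_n}{Kr^2}\Big)\Psi\big(t,(u_t/u)_+\big)\,g\ge0
\]
wherever $t>0$ and $d_{g(t)}(x,x_0)\le r/2$.
\end{theorem}

Since $K$ may be increased at will, one can always arrange that $Kr^2\ge1$.

\subsection{Closed Manifolds and Static Metrics}
For closed Ricci flows with $|\sec|\le K$, Li and Zhang \cite[Theorem 1.3]{LZ23} proved
\[
\n^2\log u+\Big(\frac{\frac12+C_1\sqrt K\diam}{t}+4\sqrt{\frac{nK}t}+C_2(K+1)\Big)g\ge0,
\]
where $C_1$ is numerical and $C_2$ depends on $n$ and on a volume noncollapsing constant. We determine the best coefficient of $1/t$ and dispense with noncollapsing.

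\begin{theorem}\label{closed}
In Theorem \ref{main}, suppose that $M$ is closed, $K>0$ and $b=0$. Let $D=\diam(M,g(t))$. Then at time $t$,
\begin{equation}\label{closedest}
\n^2\log u+\bigg(\frac{\sqrt KD\coth(\sqrt KD)}{2t}+C_n\sqrt{\frac Kt}+C_na\big(1+\sqrt KD\big)\bigg)g\ge0.
\end{equation}
The coefficient of $1/t$ is optimal on every closed hyperbolic manifold.
\end{theorem}

The proof of Theorem \ref{main} also works for a fixed metric. There a bound on $\n\Ric$ takes the place of the upper Ricci bound.

\begin{theorem}\label{static}
Let $(M^n,g)$ be complete with $\sec\ge-K$ and $|\n\Ric|\le\Lambda$, where $K,\Lambda\ge0$. Let $u>0$ solve $u_t=\Delta u$ on $M\times(0,T]$. Then for every $\delta>0$,
\[
\n^2\log u+\Big(\frac{a_\delta}2+\nu\coth(2\nu t)\Big)g\ge0,
\]
where $a_\delta=3n(K+\delta)$ and $\nu^2=\frac14a_\delta^2+(K+\delta)(u_t/u)_++\frac{9\Lambda^2}{16\delta}$.
\end{theorem}

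For $K=\Lambda=0$ and $\delta\to0$ this is Hamilton's inequality. Unlike \cite[Theorem 1.4]{LZ23}, it holds on noncompact manifolds. It does not contain the theorem of Qin and Zhang \cite{QZ24}, who removed the assumption on $\n\Ric$ for closed manifolds.

Several ideas below come from earlier work. As in \cite{Ham93,LZ23}, we apply the maximum principle to $\n^2\log u$ plus a multiple of the metric. The hyperbolic cotangent in \eqref{Psi} has a scalar precedent in the Li-Yau inequality of Bakry, Bolley and Gentil \cite{BBG17}. They also observed that their inequality is equivalent to a family of linear ones, with time-dependent coefficients of the kind used by Li and Xu \cite{LX11}. The observation that makes a matrix version possible is Lemma \ref{null}: where the matrix inequality first degenerates, all curvature terms are controlled by $u_t/u$ and the smallest eigenvalue of $\n^2\log u$. No upper bound for the other eigenvalues is needed.

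Section \ref{sec:evol} contains the evolution equations and two lemmas. Theorems \ref{local} and \ref{main} are proved in Section \ref{sec:main}, and \eqref{closedest} in Section \ref{sec:closed}. Section \ref{sec:sharp} gives the examples, and Section \ref{sec:static} treats static metrics.

\section{Evolution Equations}\label{sec:evol}

For a positive solution $u$ of \eqref{heat}, put
\[
v=\log u,\quad p=\n v,\quad H=\n^2v,\quad U=\frac{\n^2u}u=H+p\otimes p,\quad w=\frac{u_t}u=\tr U.
\]
We identify vectors and covectors by the metric. For a symmetric two-tensor $S$, let $(\Rm*S)_{ij}=R_{ikjl}S_{kl}$, with the sign convention $\Rm*g=\Ric$. Let $D_t$ be the time derivative of covariant tensors in Uhlenbeck's frame, so that
\[
(D_tS)_{ij}=\p_tS_{ij}+R_{ik}S_{kj}+R_{jk}S_{ik}.
\]
It equals $\p_t$ on functions, annihilates $g$, and commutes with contractions. Set
\[
L=D_t-\Delta-2\n_p.
\]

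\begin{proposition}\label{evol}
Under the Ricci flow,
\[
Lv=-|p|^2,\qquad L|p|^2=-2|H|^2,\qquad LH=2H^2+2\Rm*U,\qquad Lw=2\langle\Ric,U\rangle.
\]
\end{proposition}

\begin{proof}
The first identity follows from $v_t=\Delta v+|p|^2$. The Bochner formula gives $(D_t-\Delta)du=0$. The Hessian of $u$ solves the Lichnerowicz heat equation (see \cite[Lemma 2.1]{LZ23}), that is,
\[
(D_t-\Delta)\n^2u=2\Rm*\n^2u.
\]
For any tensor $S$ we have $L(S/u)=u^{-1}(D_t-\Delta)S$. Hence $Lp=0$ and $LU=2\Rm*U$. From $Lp=0$ we get $L(p\otimes p)=-2H^2$. The remaining identities follow by subtracting and taking traces.
\end{proof}

\begin{lemma}\label{null}
Suppose that at some point $H+cg\ge0$ for a real number $c$, and $He=-ce$ for a unit vector $e$. Then
\begin{equation}\label{p}
|p|^2\le w+nc.
\end{equation}
If also $c\ge0$, $\sec\ge-K$ and $\Ric\le kg$ at this point, then
\begin{align}
(LH)(e,e)&\ge2c^2-2K(w+nc)-2kc,\label{LH}\\
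Lw&\ge-2(n-1)K(w+nc)-2nkc.\label{Lw}
\end{align}
\end{lemma}

\begin{proof}
The tensor $Y=U+cg$ satisfies $Y\ge p\otimes p\ge0$ and $\tr Y=w+nc$. This gives \eqref{p}. The symmetric form $J=\Rm(e,\cdot,e,\cdot)$ satisfies $J\ge-Kg$ and $\tr J=\Ric(e,e)$. Therefore
\begin{equation}\label{J}
(\Rm*U)(e,e)=\langle J,Y\rangle-c\Ric(e,e)\ge-K(w+nc)-c\Ric(e,e).
\end{equation}
In the same way, $\Ric\ge-(n-1)Kg$ gives
\[
\langle\Ric,U\rangle=\langle\Ric,Y\rangle-c\tr\Ric\ge-(n-1)K(w+nc)-nkc.
\]
Now apply Proposition \ref{evol}.
\end{proof}

We next choose the coefficients of the barrier. Assume $K>0$, fix a constant $m\ge0$, and abbreviate $\Psi=\Psi(t,m)$. Define
\[
\bar a(t)=a+\frac bt,\qquad \sigma(t)=\Psi-\frac{\bar a}2,\qquad
\alpha(t)=2K\int_0^t\exp\Big(-4\int_s^t\sigma\Big)ds.
\]

\begin{lemma}\label{ode}
For $t>0$ the following hold.
\begin{enumerate}
\item $\Psi\ge\frac1{2t}$ and $\bar a\le\Psi\le2\sigma\le2\Psi$.
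\item $\Psi'\ge2Km+\frac12\bar a^2-2\sigma^2$ and $\sigma'\ge-2\sigma^2$.
\item $\alpha'=2K-4\sigma\alpha$ and $\frac K{3\sigma}\le\alpha\le\min\{2Kt,\frac K{\bar a}\}$. In particular, $\alpha\le\frac1{3n}$.
\item $\Psi-m\alpha>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\Psi_0=\frac a2+\mu\coth(2\mu t)$ satisfies
\[
\Psi_0\ge\max\Big\{a,\frac1{2t}\Big\},\qquad \Psi_0'=2Km-2\Psi_0(\Psi_0-a).
\]
Since $\Psi=\Psi_0+2b\Psi_0$, we obtain (1). Furthermore,
\[
\Psi'+2\Psi(\Psi-\bar a)=2(1+2b)Km+2b\Psi\Big(2\Psi_0-\frac1t\Big)\ge2Km.
\]
As $2\Psi(\Psi-\bar a)=2\sigma^2-\frac12\bar a^2$ and $\bar a'\le0$, this proves (2).

The equation for $\alpha$ and the bound $\alpha\le2Kt$ are immediate. The bound $\alpha\le K/\bar a$ follows from $\sigma(s)\ge\bar a(t)/2$ for $s\le t$. The function $y=\alpha-\frac K{3\sigma}$ tends to $0$ as $t\to0$, and by (2),
\[
y'+4\sigma y=\frac{2K}3+\frac{K\sigma'}{3\sigma^2}\ge0.
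\]
Hence $y\ge0$, which proves (3).

Finally, $\varphi=\Psi-m\alpha$ is positive for small $t$. It satisfies $\varphi'+4\sigma\varphi\ge4\sigma\Psi-2\sigma^2>0$, so it stays positive.
\end{proof}

\section{Matrix Harnack for the Heat Equation}\label{sec:main}

\subsection{The local case}
We first prove a family of estimates that are linear in $w$.

\begin{proposition}\label{linear}
There is a constant $A=A(n)$ with the following property. Under the hypotheses of Theorem \ref{local}, for every constant $m\ge0$,
\[
H+\Big(\Psi+\alpha(w-m)+\frac{A\sigma}{Kr^2}\Big)g\ge0
\]
wherever $t>0$ and $d_{g(t)}(x,x_0)\le r/2$.
\end{proposition}

\begin{proof}
Write $d(x,t)=d_{g(t)}(x,x_0)$. Since $Q$ is compact, each point of $Q$ is joined to $x_0$ by a minimal geodesic in its time slice, and all these geodesics lie in one compact subset of $M$. It follows that $d$ is continuous on $Q$. The set $\Omega=\{d<r,\ t>0\}$ is open in $M\times(0,T]$.

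\emph{Step 1. The barrier.} Fix a smooth nonincreasing function $\eta$ on $[0,1]$ with $\eta=1$ on $[0,\frac12]$, $\eta>0$ on $[0,1)$ and $\eta(1)=0$. Then $h(\rho)=(r\eta(\rho/r))^{-2}$ tends to infinity as $\rho\to r$, and
\begin{equation}\label{h}
h\ge r^{-2},\qquad 0\le h'\le Ch^{3/2},\qquad h''\le Ch^2
\end{equation}
for a numerical constant $C$. With $A\ge1$ to be chosen, define on $\Omega$
\[
\psi=\frac{A\sigma}Kh(d),\qquad c=\Psi+\alpha(w-m)+\psi,\qquad Z=H+cg.
\]
It suffices to show that $Z>0$ on $\Omega$.

The quantities $H$, $w$ and $\alpha$ are bounded on $Q$. Also $\Psi\to\infty$ as $t\to0$, and $\psi\to\infty$ uniformly as $d\to r$. Thus $Z>0$ outside a compact subset of $\Omega$. If the claim fails, there are $(x_1,t_1)\in\Omega$ and a unit vector $e\in T_{x_1}M$ such that $Z\ge0$ on $\Omega\cap\{t\le t_1\}$ and $Ze=0$ at $(x_1,t_1)$.

If $d(x_1,t_1)<r/2$, then $h(d)$ is constant near $(x_1,t_1)$. Otherwise we replace $d$ by a smooth upper barrier, following Perelman \cite[Lemma 8.3]{Per02}. Let $\gamma$ be a unit speed minimal $g(t_1)$-geodesic from $x_0$ to $x_1$, and put
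\[
r_0=\min\{r/2,\bar a(t_1)^{-1/2}\},\qquad \zeta(s)=\min\{s/r_0,1\}.
\]
Extend each small $X\in T_{x_1}M$ to a parallel field $X(s)$ along $\gamma$. Let $\tilde d(\exp_{x_1}X,t)$ be the $g(t)$-length of the curve $s\mapsto\exp_{\gamma(s)}(\zeta(s)X(s))$, where $\exp$ refers to $g(t_1)$. Then $\tilde d$ is smooth near $(x_1,t_1)$, and $\tilde d\ge d$ with equality at that point. There the variation formulas give $|\n\tilde d|=1$ and
\begin{equation}\label{dist}
(\p_t-\Delta)\tilde d=-\int_0^{r_0}\big((n-1)\zeta'^2+(1-\zeta^2)\Ric(\gamma',\gamma')\big)ds\ge-n\Big(\frac2r+\sqrt{\bar a}\Big).
\end{equation}
Since $h$ is nondecreasing, replacing $d$ by $\tilde d$ preserves both $Z\ge0$ for $t\le t_1$ and $Ze=0$. We make this replacement.

Extend $e$ at time $t_1$ by parallel transport along geodesics from $x_1$, and then in time by $\p_te=\Ric(e)$. The function $Z(e,e)$ is nonnegative for $t\le t_1$ and vanishes at $(x_1,t_1)$. At that point $\n e=0$ and $Ze=0$, so
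\begin{equation}\label{touch}
(LZ)(e,e)\le0.
\end{equation}
All quantities in the remaining steps are evaluated at $(x_1,t_1)$.

\emph{Step 2. The curvature terms.} By \eqref{p} we have $w\ge-nc$. Lemma \ref{ode}(4) gives $c>\alpha w+\psi$, and so $(1+n\alpha)c>\psi>0$. Using \eqref{p} again, together with Lemma \ref{ode}(3), we obtain
\begin{equation}\label{bounds}
c>0,\qquad \alpha w\le c,\qquad \psi\le\frac43c,\qquad
|p|^2\le\frac{(1+n\alpha)c}\alpha\le\frac{4c\sigma}K.
\end{equation}
Apply Lemma \ref{null} with $k=\kappa+b/t_1$, so that $\bar a=k+3nK$. We have $\alpha w\le c$ and $\alpha((n-1)K+k)\le\alpha\bar a\le K$. Hence \eqref{Lw} yields $\alpha Lw\ge-2(2n-1)Kc$. Adding \eqref{LH} gives
\begin{equation}\label{key}
(LH)(e,e)+\alpha Lw\ge2c^2-2\bar ac-2Kw.
\end{equation}
Put $\xi=c-\Psi=\alpha(w-m)+\psi$, so that $c-\bar a/2=\sigma+\xi$. By \eqref{key} and Lemma \ref{ode},
\begin{equation}\label{LZ1}
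\begin{aligned}
(LZ)(e,e)&=(LH)(e,e)+\alpha Lw+\Psi'+\alpha'(w-m)+L\psi\\
&\ge2c^2-2\bar ac+\tfrac12\bar a^2-2\sigma^2-4\sigma\alpha(w-m)+L\psi\\
&=2(\sigma+\xi)^2-2\sigma^2-4\sigma(\xi-\psi)+L\psi\\
&=2\xi^2+4\sigma\psi+L\psi.
\end{aligned}
\end{equation}

\emph{Step 3. The cutoff terms.} From $\sigma'\ge-2\sigma^2$, \eqref{h} and \eqref{dist},
\[
L\psi\ge-2\sigma\psi-C_n\psi\Big(h+\sqrt h\big(\sqrt{\bar a}+|p|\big)\Big).
\]
We have $\bar a\le2\sigma$, hence $K/\sigma\le\frac2{3n}\le\frac13$. Therefore \eqref{bounds} implies
\[
h=\frac{K\psi}{A\sigma}\le\frac{4Kc}{3A\sigma}\le\frac cA,\qquad
\sqrt{h\bar a}\le\frac{c+\sigma}{\sqrt A},\qquad
\sqrt h\,|p|\le\frac{3c}{\sqrt A}.
\]
Inserting these bounds in \eqref{LZ1}, we find
\begin{equation}\label{LZ2}
(LZ)(e,e)\ge2\xi^2+2\sigma\psi-C_nA^{-1/2}\psi(c+\sigma).
\end{equation}
If $c\le4\sigma$, then $2\sigma\psi\ge\frac25\psi(c+\sigma)$. If $c>4\sigma$, then $\xi\ge c/2$ because $\Psi\le2\sigma$, and so $2\xi^2\ge c^2/2\ge\frac38c\psi$. In both cases
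\[
2\xi^2+2\sigma\psi\ge\tfrac38\psi(c+\sigma).
\]
Choose $A=A(n)$ so that $C_nA^{-1/2}<\frac38$. Then \eqref{LZ2} contradicts \eqref{touch}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Fix $(x,t)$ and apply Proposition \ref{linear} with the constant $m=w(x,t)_+$. At $(x,t)$ we have $\alpha(w-m)\le0$ and $\sigma\le\Psi$, which gives the result.
\end{proof}

\subsection{The complete case}
\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $K>0$. For $\ve>0$, the flow $g(t+\ve)$, $t\in[0,T-\ve]$, satisfies \eqref{curv} and has uniformly bounded Ricci curvature. Its metrics are complete and uniformly equivalent, so $Q$ is compact for all $x_0$ and $r$. Apply Theorem \ref{local}, let $r\to\infty$, and then let $\ve\to0$. For $K=0$, apply this result with $K>0$ and let $K\to0$.
\end{proof}

\section{Matrix Harnack for the Heat Equation: Closed Manifolds}\label{sec:closed}

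To deduce \eqref{closedest} we need an upper bound for $u_t/u$ with the exact leading term $D^2/(4t^2)$. The second step below is a variant of \cite[Lemma 4.1]{Ham93} with the constants adjusted for this purpose. Related upper bounds are in \cite{HZ16,GP26}.

\begin{lemma}\label{upper}
Under the hypotheses of Theorem \ref{closed}, at time $t$,
\[
\sqrt{w_+}\le\frac D{2t}+C_n\big(t^{-1/2}+\sqrt a+aD\big).
\]
\end{lemma}

\begin{proof}
Note that $1/\min\{t,1/a\}\le1/t+a$. After moving the origin of time and taking a limit, it therefore suffices to consider $g$ and $u$ smooth on $[0,\tau]$ with $a\tau\le1$, and to prove
\begin{equation}\label{goal}
\sqrt{w(x,\tau)_+}\le\frac D{2\tau}+C_n\big(\tau^{-1/2}+aD\big),\qquad D=\diam(M,g(\tau)).
\end{equation}
Fix $\ve\in(0,\frac12]$. For times $s\in[\ve\tau,\tau]$, put
\[
\theta=s-\ve\tau,\qquad B=\max_Mu(\cdot,\ve\tau),\qquad \ell=\log(B/u).
\]
The maximum principle gives $\ell\ge0$.

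\emph{Step 1. A bound for $\ell$.} Take $m=0$ in Proposition \ref{linear}, let $r\to\infty$, and take the trace. This gives $|p|^2\le(1+n\alpha)w+n\Psi(s,0)$. Here $n\alpha\le2nKs\le a\tau$ and $\Psi(s,0)\le a+\frac1{2s}$, so
\[
w\ge\frac{|p|^2}{1+a\tau}-n\Big(a+\frac1{2s}\Big).
\]
Let $\gamma:[\ve\tau,\tau]\to M$ be a constant speed minimal $g(\tau)$-geodesic from a maximum point of $u(\cdot,\ve\tau)$ to $x$. Then
\[
\frac d{ds}v(\gamma(s),s)=w+\langle p,\gamma'\rangle\ge-\frac{1+a\tau}4|\gamma'|_{g(s)}^2-n\Big(a+\frac1{2s}\Big).
\]
Since $g(s)\le e^{2a\tau}g(\tau)$, integration yields
\begin{equation}\label{ell}
\ell(x,\tau)\le\frac{(1+a\tau)e^{2a\tau}D^2}{4(1-\ve)\tau}+n+\frac n2\log\frac1\ve.
\end{equation}

\emph{Step 2. A bound for $w$ in terms of $\ell$.} By Proposition \ref{evol}, $L\ell=|p|^2$ and $L(\theta|p|^2-\ell)=-2\theta|H|^2\le0$. Hence $\theta|p|^2\le\ell$, which is the gradient estimate of \cite{Zha06,CH09}. Set
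\[
\beta=1+\ve+2a\tau,\qquad F=\theta(w+\ve|p|^2)-\beta\ell.
\]
The eigenvalues of $\Ric$ lie in $[-a,a]$, and $w=\Delta v+|p|^2$. Therefore
\begin{align*}
LF&=\Delta v-2a\tau|p|^2+2\theta\Ric(p,p)+2\theta\langle\Ric,H\rangle-2\ve\theta|H|^2\\
&\le|H|\big(3\sqrt n-2\ve\theta|H|\big).
\end{align*}
We have $F\le0$ when $\theta=0$. At a positive maximum of $F$ we thus have $LF\ge0$, and so $\theta|H|\le\frac{3\sqrt n}{2\ve}$. At such a point,
\[
F=\theta\Delta v+(1+\ve)\theta|p|^2-\beta\ell\le\theta\Delta v\le\frac{3n}{2\ve}.
\]
It follows that
\begin{equation}\label{wl}
(1-\ve)\tau\,w(x,\tau)\le\beta\,\ell(x,\tau)+\frac{3n}{2\ve}.
\end{equation}

\emph{Step 3. The choice of $\ve$.} Combining \eqref{ell} and \eqref{wl},
\[
w(x,\tau)\le\big(1+C_n(\ve+a\tau)\big)\frac{D^2}{4\tau^2}+\frac{C_n}{\ve\tau}.
\]
With $\ve=\min\{\frac12,\sqrt\tau/D\}$, this gives
\[
w(x,\tau)\le\frac{D^2}{4\tau^2}+C_n\Big(\frac{aD^2}\tau+\frac D{\tau^{3/2}}+\frac1\tau\Big),
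\]
which implies \eqref{goal}.
\end{proof}

\begin{proof}[Proof of \eqref{closedest}]
For $m=w_+$, Lemma \ref{upper} and $K\le a$ give
\[
\mu\le\frac a2+\sqrt{Kw_+}\le\frac{\sqrt KD}{2t}+C_n\Big(\sqrt{\frac Kt}+a\big(1+\sqrt KD\big)\Big).
\]
The function $z\mapsto z\coth(2tz)$ has derivative between $0$ and $1$ for $z>0$. Hence \eqref{closedest} follows from \eqref{mainest}.
\end{proof}

\section{Sharpness}\label{sec:sharp}

\subsection{The leading terms}
Let $(M^n,g_0)$ be a closed manifold of curvature $-1$, with heat kernel $k_\tau$. The Ricci flow $g(t)=(1+2(n-1)t)g_0$ satisfies \eqref{curv} with $K=1$ and $\kappa=b=0$. For $y\in M$, a positive solution of \eqref{heat} is
\[
u(x,t)=k_{\tau(t)}(x,y),\qquad \tau(t)=\frac{\log(1+2(n-1)t)}{2(n-1)}.
\]
Let $\rho=d_{g_0}(\cdot,y)$, and fix $x\ne y$ outside the cut locus of $y$. By \cite{MS96}, as $\tau\to0$ we have at $x$
\[
\tau\n\log k_\tau\to-\tfrac14\n\rho^2,\qquad \tau\n^2\log k_\tau\to-\tfrac14\n^2\rho^2.
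\]
Hence $t^2w\to\rho^2/4$ as $t\to0$. For a unit vector $e\perp\n\rho$ it follows that
\[
t\,H(e,e)\to-\tfrac12\rho\coth\rho,\qquad t\,\Psi(t,w_+)\to\tfrac12\rho\coth\rho.
\]
Thus \eqref{mainest} is asymptotically an equality.

The complement of the cut locus is dense, so $\rho(x)$ can be taken arbitrarily close to $\diam(M,g_0)$. This proves the optimality assertion in Theorem \ref{closed}.

On $\mathbb H^3$ the same limits hold for every $\rho>0$. They can be read off from
\begin{equation}\label{H3}
k_\tau=(4\pi\tau)^{-3/2}\frac\rho{\sinh\rho}\,e^{-\tau-\rho^2/(4\tau)}.
\end{equation}

\subsection{The time derivative is needed}
On $\mathbb H^3$ with $g(t)=(1+4t)g_0$, let $u$ be the sum of two kernels \eqref{H3} whose poles are at $g_0$-distance $2\rho$, with $\tau=\tau(t)$. At the midpoint of the poles, $\n u=0$. For a $g(t)$-unit vector $e$ orthogonal to the geodesic through them,
\[
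H(e,e)=\frac{\coth\rho}{1+4t}\Big(\frac1\rho-\coth\rho-\frac\rho{2\tau}\Big).
\]
For fixed $t$ this tends to $-\infty$ as $\rho\to\infty$. So no lower bound for $H$ can depend only on $t$, the curvature bounds, and the value of $|\n\log u|$ at the point.

\subsection{The upper Ricci bound is needed}
Let $n\ge3$ and $T_*>1$. Consider the shrinking sphere $g(t)=2(n-1)(T_*-t)g_{S^n}$ for $t\in[0,1]$. If $\vartheta$ is the polar angle and $q=\frac n{2(n-1)}<1$, then
\[
u=2+(1-t/T_*)^q\cos\vartheta
\]
solves \eqref{heat}, and $1\le u\le3$. At $\vartheta=0$ we have $u_t<0$ and
\[
H=-\frac{(1-t/T_*)^q}{2(n-1)(T_*-t)u}\,g.
\]
At $t=1$ the coefficient tends to $-\infty$ as $T_*\to1$. Thus the wish, expressed in \cite{LWZ25}, to remove the upper Ricci bound from \eqref{LZ} cannot be met by any estimate depending only on $n$, $t$ and $(u_t/u)_+$.

\section{An Extension of Hamilton's Matrix Estimate}\label{sec:static}

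\begin{proof}[Proof of Theorem \ref{static}]
We keep the notation of Section \ref{sec:evol}, now with $L=\p_t-\Delta-2\n_p$. Then $Lw=0$, and by \cite{Ham93} (see also \cite[Section 7]{LZ23}),
\begin{align*}
(LH)_{ij}={}&2H^2_{ij}+2(\Rm*U)_{ij}-R_{ik}H_{kj}-R_{jk}H_{ki}\\
&+(\n_lR_{ij}-\n_iR_{jl}-\n_jR_{il})p_l.
\end{align*}
Suppose that $H+cg\ge0$ and $He=-ce$ at a point, with $|e|=1$. The two terms containing $R_{ik}$ and $R_{jk}$ contribute $2c\Ric(e,e)$, which cancels the Ricci term coming from \eqref{J}. Hence
\[
(LH)(e,e)\ge2c^2-2K(w+nc)-3\Lambda|p|.
\]
By \eqref{p}, $3\Lambda|p|\le2\delta(w+nc)+\frac{9\Lambda^2}{8\delta}$. Put
\[
\tilde K=K+\delta,\qquad \tilde w=w+\frac{9\Lambda^2}{16\delta\tilde K}.
\]
Then $L\tilde w=0$ and $|p|^2\le\tilde w+nc$. If $c\ge0$, we also have
\[
(LH)(e,e)\ge2c^2-2a_\delta c-2\tilde K\tilde w.
\]
These are \eqref{p} and \eqref{key} with $(K,w,\bar a)$ replaced by $(\tilde K,\tilde w,a_\delta)$.

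The only other geometric input in the proof of Proposition \ref{linear} is \eqref{dist}. For a static metric, the Laplacian comparison theorem with Calabi's barrier gives
\[
-\Delta\tilde d\ge-n\big(2/r+\sqrt{a_\delta}\big)\qquad\text{where }d\ge r/2.
\]
That proof therefore applies with $\tilde K$ and $\tilde w$ in place of $K$ and $w$, and with $\kappa=b=0$. Shift time as in the proof of Theorem \ref{main}. At a given point $(x,t)$ take
\[
m=w(x,t)_++\frac{9\Lambda^2}{16\delta\tilde K}\ge\tilde w(x,t),
\]
and let $r\to\infty$. Since $\frac14a_\delta^2+\tilde Km=\nu^2$, the theorem follows.
\end{proof}

\begin{thebibliography}{LWZ25}

\bibitem[BBG17]{BBG17} D. Bakry, F. Bolley and I. Gentil, \emph{The Li-Yau inequality and applications under a curvature-dimension condition}, Ann. Inst. Fourier \textbf{67} (2017), 397--421.

\bibitem[CH09]{CH09} X. Cao and R. S. Hamilton, \emph{Differential Harnack estimates for time-dependent heat equations with potentials}, Geom. Funct. Anal. \textbf{19} (2009), 989--1000.

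\bibitem[GP26]{GP26} A. Goffi and F. Pediconi, \emph{Regularizing estimates for positive solutions of the heat equation under geometric flows}, arXiv:2608.16743.

\bibitem[Ham93]{Ham93} R. S. Hamilton, \emph{A matrix Harnack estimate for the heat equation}, Comm. Anal. Geom. \textbf{1} (1993), 113--126.

\bibitem[HZ16]{HZ16} Q. Han and Q. S. Zhang, \emph{An upper bound for Hessian matrices of positive solutions of heat equations}, J. Geom. Anal. \textbf{26} (2016), 715--749.

\bibitem[LLR23]{LLR23} X. Li, H.-Y. Liu and X.-A. Ren, \emph{Matrix Li-Yau-Hamilton estimates under K\"ahler-Ricci flow}, arXiv:2307.10920.

\bibitem[LWZ25]{LWZ25} J. Lu, Y. Wu and Q. S. Zhang, \emph{Backward Harnack inequality and Hamilton estimates for heat type equations}, arXiv:2508.19680.

\bibitem[LX11]{LX11} J. Li and X. Xu, \emph{Differential Harnack inequalities on Riemannian manifolds I: linear heat equation}, Adv. Math. \textbf{226} (2011), 4456--4491.

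\bibitem[LY86]{LY86} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem[LZ23]{LZ23} X. Li and Q. S. Zhang, \emph{Matrix Li-Yau-Hamilton estimates under Ricci flow and parabolic frequency}, arXiv:2306.10143.

\bibitem[MS96]{MS96} P. Malliavin and D. W. Stroock, \emph{Short time behavior of the heat kernel and its logarithmic derivatives}, J. Differential Geom. \textbf{44} (1996), 550--570.

\bibitem[Per02]{Per02} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem[QZ24]{QZ24} L. Qin and Q. S. Zhang, \emph{An improved Hamilton matrix estimates for the heat equation}, arXiv:2409.10379.

\bibitem[Zha06]{Zha06} Q. S. Zhang, \emph{Some gradient estimates for the heat equation on domains and for an equation by Perelman}, Int. Math. Res. Not. (2006), Art. ID 92314.

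\end{thebibliography}

\end{document}
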